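\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[in]{fullpage}
\usepackage[colorlinks,final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PL}{\textsl{PreLie}}
\DeclareMathOperator{\FM}{\textsl{FMan}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{$F$-manifold algebras via the Poincar\'e--Birkhoff--Witt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Dotsenko's theorem that the Lie filtration of the pre-Lie operad has the operad $\FM$ of $F$-manifold algebras as its associated graded. The products in an $F$-manifold algebra span a Lie subalgebra, and the classical Poincar\'e--Birkhoff--Witt theorem turns this fact into the sharp bound $\dim\FM(n)\le n^{n-1}$.
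\end{abstract}

\maketitle

\section*{Introduction}

An $F$-manifold, in the sense of Hertling and Manin \cite{HeMa}, carries a commutative associative product on its vector fields. The Lie bracket need not obey the Leibniz rule for this product, but the defect
\[
P_{a_1}(a_2,a_3)=[a_1,a_2\circ a_3]-[a_1,a_2]\circ a_3-a_2\circ[a_1,a_3]
\]
must be a derivation of the product as a function of $a_1$. Dotsenko \cite{Do} proved that the operad $\FM$ defined by these axioms is the associated graded of the operad $\PL$ of pre-Lie algebras for the filtration by the number of commutators. This result underlies the description of $\FM$ as a right module over the Lie operad \cite{DFC}, and Laubie's embedding of $\FM$ into the operad of pre-Lie commutative algebras \cite{La}.

The proof in \cite{Do}, the only one known to us, has two parts. An S-polynomial computation in a shuffle operad gives a surjection $\FM\twoheadrightarrow\gr_F\PL$. The harder part is the bound $\dim\FM(n)\le n^{n-1}$. To obtain it, $\FM$ is compared with an auxiliary operad by Knuth--Bendix completion, a minimal model of that operad is constructed by Koszul duality and two spectral sequences, and a generating series is inverted.

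In this note we keep the division into a surjection and a bound, and replace both arguments. The surjection comes from two classical identities for associators. For the bound, let $A$ be the free $F$-manifold algebra on $x_1,\ldots,x_n$, let $B$ be the span of all products, and let $U$ be the universal enveloping algebra of the Lie algebra $A$. Since $B$ is a Lie subalgebra, the Poincar\'e--Birkhoff--Witt (PBW) theorem gives the induced module $U/UB$ the size of the symmetric algebra of $A/B$, which is at least the size of $A$. But in positive degrees this module is spanned by the subspaces $Ux_i$, and $U$ has the size of the symmetric algebra of $A$. Comparing the two estimates gives the recursion for the number of rooted trees, with an inequality in place of the equality.

That a bracket of two products is a sum of products is also the starting point of the rewriting argument in \cite{Do}. A geometric relative of this fact is the theorem of Hertling, Manin and Teleman \cite{HMT} that the ideal of the spectral cover of an $F$-manifold is closed under the Poisson bracket. The idea that we add is the use of the module $U/UB$.

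\subsection*{Conventions}
The ground field $\Bbbk$ has characteristic zero. Our terminology for operads follows \cite{LV}. Both operads are concentrated in homological degree zero, so they can be studied through their ordinary free algebras, and no Koszul signs occur. We write $[n]=\{1,\ldots,n\}$, and $r_n$ for the number of rooted trees with vertex set $[n]$; Cayley's formula gives $r_n=n^{n-1}$. We use two further standard results.
\begin{itemize}
\item[-] The PBW theorem \cite[Ch.~V]{Ja}: if a Lie algebra is given a totally ordered basis, the weakly increasing monomials in that basis form a basis of its universal enveloping algebra.
\item[-] The theorem of Chapoton and Livernet \cite[Th.~1.9]{CL}: the $S_n$-module $\PL(n)$ is isomorphic to the permutation module on rooted trees with vertex set $[n]$. Only its easy half is really needed, and we prove that half in the concluding remarks.
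\end{itemize}

\section*{The Lie filtration and the Hertling--Manin relation}

We first recall the two operads that are to be compared.

\begin{definition}
An \emph{$F$-manifold algebra} is a vector space with a commutative associative product $-\circ-$ and a Lie bracket $[-,-]$ satisfying the Hertling--Manin relation
\begin{equation}\label{eq:HM}
P_{a_1\circ a_2}(a_3,a_4)=a_1\circ P_{a_2}(a_3,a_4)+a_2\circ P_{a_1}(a_3,a_4).
\end{equation}
The corresponding operad is denoted $\FM$.
\end{definition}

A \emph{pre-Lie algebra} has one binary operation $-\cdot-$, whose associator
\[
(a_1,a_2,a_3)=(a_1\cdot a_2)\cdot a_3-a_1\cdot(a_2\cdot a_3)
\]
is symmetric in $a_2$ and $a_3$. The commutator $[a_1,a_2]=a_1\cdot a_2-a_2\cdot a_1$ is then a Lie bracket.

\begin{definition}
The \emph{Lie filtration} of $\PL$ is given by the powers $F^k$ of the ideal generated by the commutator. Explicitly, $F^k$ is spanned by the composites of the operations $-\cdot-$ and $[-,-]$ that contain at least $k$ brackets. We set $\gr_F\PL=\bigoplus_{k\ge0}F^k/F^{k+1}$.
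\end{definition}

Composing elements of $F^k$ and $F^l$ gives an element of $F^{k+l}$, so $\gr_F\PL$ is an operad. The filtration is stable under the symmetric groups, and $F^n$ vanishes in arity $n$. In particular, $\dim\gr_F\PL(n)=\dim\PL(n)$.

\begin{theorem}[Dotsenko \cite{Do}]\label{th:main}
The operads $\FM$ and $\gr_F\PL$ are isomorphic. Consequently, $\dim\FM(n)=n^{n-1}$, and $\FM(n)$ is isomorphic as an $S_n$-module to the permutation module on rooted trees with vertex set $[n]$.
\end{theorem}

We begin by constructing the map. The statement of the next lemma is from \cite{Do}, and a version for formal deformations was verified by direct expansion by Liu, Sheng and Bai \cite{LSB}. Our proof rests on the observation that in a pre-Lie algebra the Leibniz defect is minus the associator.

\begin{lemma}\label{lm:surj}
There is a surjective morphism of operads $\FM\twoheadrightarrow\gr_F\PL$ that sends the product to the class of $a_1\cdot a_2$ in $F^0/F^1$, and the bracket to the class of $[a_1,a_2]$ in $F^1/F^2$.
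\end{lemma}

\begin{proof}
Denote these classes by $-\circ-$ and $[-,-]$. They generate $\gr_F\PL$, because $F^k/F^{k+1}$ is spanned by the classes of composites with exactly $k$ brackets. The class $[-,-]$ is a Lie bracket because the commutator is one, and $-\circ-$ is commutative because the commutator lies in $F^1$.

Every bilinear product satisfies the following two classical identities, the second of which is Teichm\"uller's. Both are checked by expanding the two sides.
\begin{gather}
[a_1,a_2\cdot a_3]-[a_1,a_2]\cdot a_3-a_2\cdot[a_1,a_3]=-(a_1,a_2,a_3)+(a_2,a_1,a_3)-(a_2,a_3,a_1),\label{eq:defect}\\
(a_1\cdot a_2,a_3,a_4)-(a_1,a_2\cdot a_3,a_4)+(a_1,a_2,a_3\cdot a_4)=a_1\cdot(a_2,a_3,a_4)+(a_1,a_2,a_3)\cdot a_4.\label{eq:Teich}
\end{gather}
In $\PL$, the last two terms of \eqref{eq:defect} cancel. Hence the associator lies in $F^1$, so that $-\circ-$ is associative, and the class of the associator in $F^1/F^2$ is $-P_{a_1}(a_2,a_3)$. Reading \eqref{eq:Teich} in $F^1/F^2$, we obtain
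\begin{equation}\label{eq:first}
P_{a_1\circ a_2}(a_3,a_4)-P_{a_1}(a_2\circ a_3,a_4)+P_{a_1}(a_2,a_3\circ a_4)=a_1\circ P_{a_2}(a_3,a_4)+P_{a_1}(a_2,a_3)\circ a_4.
\end{equation}
We also have
\begin{equation}\label{eq:second}
P_{a_1}(a_2\circ a_3,a_4)+P_{a_1}(a_2,a_3)\circ a_4=P_{a_1}(a_2,a_3\circ a_4)+a_2\circ P_{a_1}(a_3,a_4),
\end{equation}
since by associativity each side equals
\[
[a_1,a_2\circ a_3\circ a_4]-[a_1,a_2]\circ a_3\circ a_4-a_2\circ[a_1,a_3]\circ a_4-a_2\circ a_3\circ[a_1,a_4].
\]
Adding \eqref{eq:first} and \eqref{eq:second} gives \eqref{eq:HM}.
\end{proof}

In \cite{Do}, the product is sent to the class of $a_1\cdot a_2+a_2\cdot a_1$, which is twice ours. The two maps differ by the automorphism of $\FM$ that rescales the product.

\section*{The span of products and its induced module}

The upper bound uses the Hertling--Manin relation only through the following consequence.

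\begin{lemma}\label{lm:sub}
In any $F$-manifold algebra, the linear span $B$ of all products $a\circ a'$ is a Lie subalgebra.
\end{lemma}

\begin{proof}
When \eqref{eq:HM} is written out, every term other than $[a_1\circ a_2,a_3\circ a_4]$ is a product.
\end{proof}

\begin{proposition}\label{prop:bound}
For all $n\ge1$, the numbers $d_n=\dim\FM(n)$ satisfy
\begin{equation}\label{eq:rec}
d_n\le n\sum_{\pi}\prod_{K\in\pi}d_{|K|},
\end{equation}
where $\pi$ runs over the partitions of a set of size $n-1$ into nonempty blocks. (For $n=1$ the sum equals~$1$.)
\end{proposition}

\begin{proof}
Let $A$ be the free $F$-manifold algebra on $x_1,\ldots,x_n$, let $B\subset A$ be the span of products, and let $U$ be the universal enveloping algebra of the Lie algebra $(A,[-,-])$. Multiplication in $U$ is written as juxtaposition, and $UB$ is the left ideal generated by $B$. The spaces $A$, $B$, $U$ and $U/UB$ are graded by the degrees in the individual generators. A subscript $I\subset[n]$ denotes the component that is multilinear in the $x_i$ with $i\in I$ and does not involve the other generators. Thus $\dim A_I=d_{|I|}$ for $I\ne\varnothing$, and $A_\varnothing=0$.

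Choose a homogeneous basis $\{b_k\}$ of $B$, and complete it to a basis of $A$ by homogeneous elements $\{w_j\}$. Order this basis so that every $w_j$ precedes every $b_k$. By the PBW theorem, $U$ has a basis of monomials
\begin{equation}\label{eq:PBW}
w_{j_1}\cdots w_{j_p}\,b_{k_1}\cdots b_{k_q},\qquad j_1\le\cdots\le j_p,\quad k_1\le\cdots\le k_q,\quad p,q\ge0.
\end{equation}
We shall prove that
\[
d_n\ \le\ \dim(U/UB)_{[n]}\ \le\ \sum_{i=1}^n\dim U_{[n]\setminus\{i\}}\ =\ n\sum_{\pi}\prod_{K\in\pi}d_{|K|}.
\]

\emph{The first inequality.} By Lemma~\ref{lm:sub}, any nonempty word in the $b_k$ can be rewritten in $U$ as a linear combination of nonempty weakly increasing words in the $b_k$. Hence $UB$ is exactly the span of the monomials \eqref{eq:PBW} with $q\ge1$, and the cosets of the weakly increasing monomials $w_{j_1}\cdots w_{j_p}$ form a basis of $U/UB$.

Now every homogeneous element of $A$ is a linear combination of the $w_j$ and of products of elements of smaller degree. By induction on the degree, the $w_j$ generate the commutative associative algebra $(A,\circ)$. So $A$ is spanned by the products $w_{j_1}\circ\cdots\circ w_{j_p}$ with $j_1\le\cdots\le j_p$ and $p\ge1$. The assignment
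\[
w_{j_1}\cdots w_{j_p}\longmapsto w_{j_1}\circ\cdots\circ w_{j_p}
\]
on basis elements therefore defines a linear surjection $(U/UB)_{[n]}\twoheadrightarrow A_{[n]}$.

\emph{The second inequality.} Every monomial of $A$ is a generator, a product, or a bracket of two monomials of smaller degree. By induction, $B$ and the $x_i$ generate $A$ as a Lie algebra, and hence they generate $U$ as a unital associative algebra. Sorting the words in these generators by their last letter, we find
\[
U=\Bbbk+UB+Ux_1+\cdots+Ux_n.
\]
Thus $(U/UB)_{[n]}$ is spanned by the images of the $n$ subspaces $U_{[n]\setminus\{i\}}\,x_i$.

\emph{The equality.} A monomial \eqref{eq:PBW} that lies in $U_I$ is specified by a partition $\pi$ of $I$ together with a choice, for each block $K\in\pi$, of one of the $d_{|K|}$ basis elements of $A_K$. Apply this to each of the sets $I=[n]\setminus\{i\}$.
\end{proof}

\section*{Main result}

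\begin{proof}[Proof of Theorem~\ref{th:main}]
A rooted tree on $[n]$ consists of a root, a partition of the other $n-1$ vertices, and a rooted tree on each block. Hence the numbers $r_n$ satisfy \eqref{eq:rec} with equality. The right hand side of \eqref{eq:rec} involves only $d_1,\ldots,d_{n-1}$, with nonnegative coefficients, so induction gives $d_n\le r_n$ for all $n$. Together with Lemma~\ref{lm:surj}, this yields
\begin{equation}\label{eq:squeeze}
r_n\le\dim\PL(n)=\dim\gr_F\PL(n)\le\dim\FM(n)\le r_n.
\end{equation}
The surjection of Lemma~\ref{lm:surj} is therefore bijective in each arity, and $\dim\FM(n)=r_n=n^{n-1}$. Finally, by Maschke's theorem the $S_n$-module $\PL(n)$ is isomorphic to its associated graded, so $\FM(n)\cong\PL(n)$ is the permutation module on rooted trees.
\end{proof}

\section*{Concluding remarks}

\subsection*{Rooted trees}
From the Chapoton--Livernet theorem, we only need an equivariant surjection from $\PL(n)$ onto the span of rooted trees on $[n]$. It gives the first inequality of \eqref{eq:squeeze}, and \eqref{eq:squeeze} then forces it to be bijective. Here is the standard construction of this surjection (see \cite{CL}).

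For rooted trees $S$ and $T$ with labelled vertices, let $S\cdot T$ be the sum of the trees obtained by making the root of $T$ a child of some vertex of $S$. The associator $(S,T,T')$ is the sum over all ways to attach both $T$ and $T'$ to vertices of $S$, so this product is pre-Lie. Evaluating operations on the one-vertex trees labelled $1,\ldots,n$ gives the required equivariant map. To see that it is onto, take a tree $R$ with at least two vertices, and cut an edge at its root. This leaves a tree $S$ containing the root, and a tree $T$. Then $S\cdot T-R$ is a sum of trees on the same vertex set in which the root has fewer children than in $R$. We conclude by induction, first on the number of vertices and then on the number of children of the root.

Thus the PBW theorem and Cayley's formula are the only substantial inputs to the proof, and the Chapoton--Livernet basis is recovered along the way.

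\subsection*{Positive characteristic}
The proofs of the operad isomorphism and of the dimension formula involve no division, and they are valid over any field. In characteristic two, one should replace $A$ in Proposition~\ref{prop:bound} by its quotient by all components of degree at least two in some generator. This does not change the spaces $A_I$, and it makes the bracket alternating, so that the PBW theorem applies. Characteristic zero is used only for the statement about $S_n$-modules.

\end{document}
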